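# Critical Velocity of an Oscillating Bose-Fermi Counterflow in a Harmonic Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the critical velocity of a trapped Bose-Einstein condensate oscillating inside a Fermi superfluid, for large and weakly coupled clouds. It differs from the accepted sum $c_F+c_B$ of the sound velocities, because each Bogoliubov mode is amplified during one part of the oscillation and absorbed during another. First, for elongated clouds we find $v_c=c_F+c_B/2$ or $v_c=c_F+0.726\,c_B$, depending on the radial profile of the condensate. The growth rates vanish linearly at this threshold. Second, for a spherical condensate we find $v_c=c_F\max(1,\omega_B/\omega_F)$, so the ratio of the trap frequencies can raise the threshold far above $c_F+c_B$.

---

A superfluid sustains flow only up to a finite speed, which Landau related to its excitation spectrum [1]. Quantum gases allow a quantitative test of this relation, since their spectrum is known and adjustable. Most measurements have moved an optical potential through the gas [2]. With mixtures of bosonic and fermionic lithium, a second superfluid can take the place of this obstacle [3].

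For two uniform, weakly coupled superfluids in steady motion, Castin *et al.* showed that pairs of phonons are created above the sum $c_F+c_B$ of the sound velocities [4]. The flow becomes dynamically unstable at the same speed [5], and the friction force and quasiparticle lifetimes are known [6,7]. Experiments, however, use trapped clouds that oscillate. Delehaye *et al.* measured a threshold compatible with both $c_F$ and $c_F+c_B$. They fitted the damping rate to $(v-v_c)^\alpha$ with no prediction for $\alpha$, and left open the effects of confinement, acceleration and temperature [8]. Acceleration has since been studied for rigid obstacles [9]. For two superfluids, a two-mode model of the oscillating flow recovered the sum law [10].

In this letter, we treat confinement and acceleration together and show that the sum law then fails, however large the clouds are. We obtain the threshold analytically in two geometries and show that it has no explicit dependence on temperature. We then derive $\alpha=1$ for the relaxation driven by an amplified mode. The mechanism is a competition between the anomalous and normal Doppler effects, long known for oscillators moving through a medium [11]. To our knowledge, it has not been used to find the threshold of a trapped counterflow.

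We consider a Bose-Einstein condensate (BEC) in a harmonic trap of frequency $\omega_B$ along $z$. It moves through a much larger Fermi cloud at rest, whose trap frequency is $\omega_F$. The position and velocity of the BEC are $Z=(v_0/\omega_B)\sin\psi$ and $v=v_0\cos\psi$, with $\psi=\omega_Bt$. The Fermi gas is a polytrope, $\mu_F\propto n_F^\gamma$, with $\gamma=2/3$ at unitarity and $\gamma=1$ for molecules. Its sound velocity at the position of the BEC is given by

$$c^2=c_F^2-\beta v_0^2\sin^2\psi. \tag{1}$$

Throughout, $c_F$ and $c_B$ are the values at the cloud centers. For bulk sound $\beta=\gamma\omega_F^2/2\omega_B^2$. For the axial sound of an elongated cloud, $\beta$ is smaller by a factor $1+\gamma$ [12]. We take $\beta<1$, as in the lithium mixture, and $\beta v_0^2<c_F^2$, so that the BEC stays inside the Fermi gas.

The calculation rests on three assumptions.

1. The interspecies coupling $g$ is weak. We work to second order in $g$ and exclude accidental resonances between Bose modes.
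2. The Fermi cloud is a reservoir. Its phonons are sharp on the scale of the Bose frequencies, but they decay before meeting the BEC again. The Bose modes have no other damping, which could only raise $v_c$.
3. The clouds are large, so that they have Thomas-Fermi profiles and their excitations follow rays. This leaves out the lowest modes, whose rates are smaller than those below by a factor of order $\omega_B/\omega_\nu$, where $\omega_\nu$ is the frequency of the mode considered.

The occupation of a Bogoliubov mode $\nu$ then obeys $\dot N_\nu=\Gamma_\nu N_\nu+W^+_\nu$, where $W_\nu^+\geq0$ is a source term. We show in the Supplemental Information that

$$\Gamma_\nu=\frac{\pi g^2}{2m_Bm_F}\left\langle\frac{n_0n_Fk}{uc}\Big[\delta(v\cos\vartheta-c-u)-\delta(v\cos\vartheta-c+u)\Big]\right\rangle. \tag{2}$$

Here $n_0$ is the condensate density, $\mathbf k$ is the local wave vector of the mode, $\vartheta$ is its angle to the $z$ axis, and $u=\omega_\nu/k$. The brackets average over the ray and over the oscillation. Thermal occupations enter $W^+_\nu$ but cancel from $\Gamma_\nu$.

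The first term of Eq. (2) is the pair creation of Ref. [4]. The second converts a Bose excitation into a Fermi phonon. It is resonant at the lower velocity $c-u$, so an oscillating BEC crosses it each time it accelerates towards the pair resonance.

An accelerated body always radiates a little, so we define $v_c$ as the onset of instability, as in Refs. [5,10]. Below $v_c$ every $\Gamma_\nu\le0$, and only a residual friction of order $g^2$ remains. Above $v_c$ some occupation grows exponentially.

We first consider elongated clouds, described by their one-dimensional sound velocities as in Ref. [8], with $c_B\ll c_F$. The linear density of the BEC is proportional to $(1-z^2/R_B^2)^p$. The exponent is $p=1$ if the radial motion is frozen, and $p=2$ for a radial Thomas-Fermi profile. For phonons, Eq. (2) becomes

$$\Gamma_\nu=\frac{\Delta^2\omega_\nu}{\pi}\sqrt{\frac{c_F}{2(1-\beta)c_B}}\;J_p\!\left(\frac{v_0-c_F}{c_B}\right), \tag{3}$$

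$$J_p(x)=\int_0^1\frac{y^{2p-2}\,dy}{\sqrt{1-y^2}}\left[\frac1{\sqrt{x-y}}-\frac1{\sqrt{x+y}}\right]. \tag{4}$$

$\Delta$ is the dimensionless one-dimensional coupling. Here and below, an inverse square root is zero when its argument is negative.

Phonons are absorbed from $v_0=c_F-c_B$ onwards, and pair creation starts at $v_0=c_F$, at the edges of the BEC. Gain overtakes loss at the unique positive zero of $J_p$, which gives

$$\boxed{\,v_c=c_F+\tfrac12\,c_B\quad(p=1),\qquad v_c=c_F+0.726\,c_B\quad(p=2),\,} \tag{5}$$

up to terms of order $c_B^2/c_F$. The coefficients do not depend on the coupling, the trap frequencies or the Fermi equation of state. Long-wavelength phonons cannot break pairs, so Eq. (5) applies across the BEC-BCS crossover. We also show that the curvature of the Bogoliubov spectrum does not lower this threshold.

Both the trap and the acceleration are needed for this result. For a uniform BEC in sinusoidal motion, Eq. (2) gives the threshold $c_F+c_B$, in agreement with Ref. [10]. For a trapped BEC at constant velocity, it gives $c_F$. These are the two values that were compared with the data in Ref. [8].

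The departure from the sum law is larger for a spherical BEC, which couples to bulk sound. Its rays lie in planes, and the direction of $\mathbf k$ is uniformly distributed in each plane. The gain and the loss can then be written as integrals with the same kernel. Both are weighted by $n_F/|v|$, and the gain samples this weight closer to the trap center. Comparing them for all rays gives

$$\boxed{\,v_c=c_F\,\max\!\left(1,\ \frac{\omega_B}{\omega_F}\right).\,} \tag{6}$$

The Bose sound velocity has dropped out. For $^7$Li and $^6$Li in the same potential, $\omega_B<\omega_F$, and $v_c$ is the bulk sound velocity at the center. A species-selective trap with $\omega_B=3\omega_F$ triples this value.

Equation (6) assumes that the collective mode carries the whole density response of the Fermi gas. This holds at long wavelengths, and for the entire Bogoliubov branch in the molecular limit. For a uniform Fermi gas the assumption can be dropped. No mode of a spherical BEC is then amplified at any amplitude, whatever the Fermi spectrum, including pair breaking and thermal excitations.

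We now turn to the damping of the oscillation. In Eq. (3), gain and loss are separately finite at $v_c$, and their difference has a simple zero: $\Gamma_\nu\simeq a\,(v_0-v_c)$. Suppose that one amplified mode dominates, and neglect its interactions with other modes as well as the residual friction. Energy conservation then gives

$$v_0(t)=v_c-D\tanh\frac{aD\,(t-t_0)}{2}, \tag{7}$$

where $D\simeq v_0(0)-v_c$. The amplitude approaches a plateau exponentially, at the rate

$$\gamma_B=a\,[v_0(0)-v_c]. \tag{8}$$

This late-time behavior has the form fitted empirically in Ref. [8], with $\alpha=1$. Most of those data were consistent with that exponent, whereas the friction force of a steady uniform flow has exponent $5/2$ [6]. Equation (7) also predicts a delay $t_0$, and a plateau as far below $v_c$ as the initial velocity was above it.

Table I compares Eq. (5) with the measured thresholds. At unitarity, a mode whose wave number is the inverse radial size of the Fermi cloud gives $a\,v_F\approx9\ \mathrm{s^{-1}}$, where $v_F$ is the Fermi velocity. The measured slope is $17(4)\ \mathrm{s^{-1}}$.

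| $B$ (G) | 780 | 800 | 816 | 832 | 860 | 880 |
|---|---|---|---|---|---|---|
| Measured [8] | $0.17^{+0.06}_{-0.10}$ | $0.38^{+0.02}_{-0.04}$ | $0.35^{+0.04}_{-0.11}$ | $0.42^{+0.08}_{-0.14}$ | $0.54^{+0.02}_{-0.06}$ | $0.40^{+0.10}_{-0.20}$ |
| Eq. (5), $p=2$ | 0.39 | 0.41 | 0.43 | 0.44 | 0.45 | 0.49 |
| $c_F+c_B$ | 0.42 | 0.44 | 0.46 | 0.47 | 0.48 | 0.53 |

*Table I. Critical velocities in units of $v_F$. The sound velocities are obtained from the table of Ref. [8].*

These data do not test our result. Their scatter exceeds the difference between the two predictions, and neither prediction explains the value at 780 G. Only about six axial modes of that BEC lie in the one-dimensional regime, and at shorter wavelengths the radial structure bends the Fermi branch downwards [13]. Finally, both clouds were displaced, so $v_0$ was modulated by a beat. Equation (5) then marks the onset of gain at the top of the beat, while the average over a fast beat stays negative up to $c_F+c_B$.

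To conclude, the stability of a trapped oscillating counterflow is set by a balance between gain and loss, and energy conservation alone does not determine it. The resulting threshold can lie below or above the sum of the sound velocities. The most direct test would displace only a small spherical BEC and measure $v_c$ as a function of $\omega_B/\omega_F$. Two cases remain open: couplings strong enough to amplify a mode substantially in one passage, and condensates of general shape.

---

# Supplemental Information

## Rate equation for the Bogoliubov modes

In a harmonic trap the center of mass separates from the internal motion, so the oscillating BEC has the same modes as the BEC at rest [14]. In its own frame, its density is $n_0+\sum_\nu(\rho_\nu b_\nu+\mathrm{h.c.})$. The modes couple to the Fermi density fluctuations through

$$H_{BF}=g\sum_\nu\big(b_\nu A_\nu+b_\nu^\dagger A_\nu^\dagger\big),\qquad A_\nu(t)=\int d^3r\,\rho_\nu(\mathbf r)\,\delta n_F\big(\mathbf r+Z(t)\mathbf e_z,t\big).$$

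The mean densities act as smooth potentials. They shift frequencies, drive the lowest modes and contribute to the residual friction, but they do not enter $\Gamma_\nu$ in the ray limit.

Second-order perturbation theory gives $\dot N_\nu=W^+_\nu(N_\nu+1)-W_\nu^-N_\nu$, so that $\Gamma_\nu=W_\nu^+-W_\nu^-$. The absorption rate is

$$W^-_\nu=\frac{g^2}{\hbar^2}\,\overline{\int d\tau\,e^{i\omega_\nu\tau}\langle A_\nu^\dagger(t+\tau/2)A_\nu(t-\tau/2)\rangle},$$

where the bar averages over $t$. To obtain $W_\nu^+$, exchange $A_\nu$ and $A_\nu^\dagger$ and reverse the sign of $\omega_\nu$.

At short wavelengths, the Fermi correlation function at separation $(\mathbf s,\tau)$ is that of a uniform gas at the local density,

$$\int\frac{d^3k\,d\omega}{(2\pi)^3}\,S_F(k,\omega)\,e^{i\mathbf k\cdot\mathbf s-i\omega\tau},$$

and $Z(t+\tau/2)-Z(t-\tau/2)\simeq v\tau$. The last section gives the size of the terms neglected here. The integral over $\tau$ then gives $2\pi\delta(\omega-\omega_\nu-kv\cos\vartheta)$.

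The integral over $\mathbf s$ gives the Wigner function of $\rho_\nu$. For a WKB mode [15], this is the normalized time distribution along the ray, multiplied by $n_0$ and by the Bogoliubov structure factor $\hbar k/2m_Bu$. Therefore

$$\Gamma_\nu=-\frac{2\pi g^2}{\hbar^2}\left\langle\frac{n_0\hbar k}{2m_Bu}\,\mathcal A(k,\ \omega_\nu+kv\cos\vartheta)\right\rangle, \tag{S1}$$

where $\mathcal A(k,\omega)=S_F(k,\omega)-S_F(k,-\omega)$. This spectral function is odd in $\omega$. At thermal equilibrium it is nonnegative for $\omega>0$.

For a single collective mode, the f-sum rule fixes

$$\mathcal A(k,\omega)=\frac{n_F\hbar k}{2m_Fc}\big[\delta(\omega-ck)-\delta(\omega+ck)\big],$$

which contains no thermal factor. The BEC crosses each position with both signs of $v$, so we may reverse $v$ in the term $\delta(\omega+ck)$. This yields Eq. (2).

## Threshold of elongated clouds

In an axial sound wave, $\delta\mu_F$ is uniform across the radial section. Let $\chi=\partial n_F/\partial\mu_F$ on the axis. The integral of this susceptibility over the section is $\gamma\pi R_{F\perp}^2\chi$. A thin BEC on the axis therefore couples to the linear Fermi density with strength $g_1=g/\gamma\pi R_{F\perp}^2$.

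Equation (2) then holds with linear densities, $g\to g_1$ and $\cos\vartheta=\pm1$. The two signs contribute equally. With all quantities taken at the center, we define

$$\Delta^2=\frac{g_1^2n_0n_F}{m_Bm_Fc_B^2c_F^2}.$$

For $p=2$ this equals $\Delta_{3D}^2R_{B\perp}^2/\gamma R_{F\perp}^2$, where $\Delta_{3D}$ is the bulk coupling parameter of Refs. [5,8].

*Average over the oscillation.* By Eq. (1), $v-c$ decreases monotonically as $|\psi|$ goes from $0$ to $\pi/2$. For $u\ll c_F$, both resonances lie near $\psi=0$, where

$$v-c\simeq xc_B-\tfrac12(1-\beta)c_F\psi^2,\qquad x=\frac{v_0-c_F}{c_B}.$$

It follows that

$$\overline{\delta(v-c\mp u)}=\frac{1}{\pi\sqrt{2(1-\beta)c_F\,(xc_B\mp u)}}. \tag{S2}$$

The resonant values of $\psi^2$ are of order $c_B/c_F$, so the prefactors may be evaluated at the center. The ratio $R_B/R_F=\sqrt{2p\beta}\,c_B/c_F$ is also small. The variation of $c$ across the BEC therefore shifts the maximum of $v-c$ only by $O(c_B^2/c_F)$.

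*Average over the ray.* A phonon obeys $\dot z=\pm c_B\sqrt{1-z^2/R_B^2}$, so it moves harmonically. The variable $y=u/c_B$ thus has the distribution $2\,dy/\pi\sqrt{1-y^2}$. Along the ray,

$$\frac{n_0k}{u}=\frac{n_0(0)\,\omega_\nu}{c_B^2}\,y^{2p-2}.$$

Inserting these expressions and Eq. (S2) into Eq. (2) gives Eqs. (3) and (4).

*Zero of $J_p$.* Write $J_p=I_+-I_-$ for the two terms of Eq. (4).

- For $x\le0$, $I_+$ vanishes, so $J_p\le0$.
- For $x>1$, the integrand is positive, so $J_p>0$.
- For $0<x<1$, $I_-$ is positive and decreasing, while

$$I_+=x^{2p-3/2}\int_0^1\frac{t^{2p-2}\,dt}{\sqrt{(1-x^2t^2)(1-t)}}$$

increases from $0$ to $\infty$.

Hence $J_p$ has exactly one positive zero $x_p$. It lies in $(0,1)$ and it is simple.

For $p=1$, $J_1$ is the integral of $\operatorname{sgn}y$ over $(-1,x)$ with the measure $dy/\sqrt{(1-y^2)(x-y)}$. The map $y\to y'$ defined by $(1-y)(1-y')=2(1-x)$ exchanges the endpoints and preserves this measure. Its fixed point $y_*=1-\sqrt{2(1-x)}$ therefore divides the interval into two parts of equal measure, and

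$$J_1(x)=2\int_0^{y_*}\frac{dy}{\sqrt{(1-y^2)(x-y)}}.$$

This vanishes when $y_*=0$, which gives $x_1=1/2$ and $J_1'(x_1)=2\sqrt2$.

For $p=2$, we expand $I_+$ in powers of $x^2$, with $\mathrm B$ the Beta function:

$$I_+=x^{5/2}\sum_{j\ge0}\binom{2j}{j}\,\mathrm B\!\left(2j+3,\tfrac12\right)\left(\frac{x^2}{4}\right)^{j}.$$

In $I_-$ we expand $(x+y)^{-1/2}$ about the weighted mean $y=8/3\pi$. With $L=x+8/3\pi$,

$$I_-=\frac{\pi}{4\sqrt L}\left(1+\frac{0.0111}{L^2}+\frac{0.0024}{L^3}+\frac{0.0012}{L^4}+\dots\right).$$

These series give $(I_+,I_-)=(0.612,\,0.630)$ at $x=0.72$ and $(0.640,\,0.628)$ at $x=0.73$. Thus $x_2\simeq0.726$ and $J_2'(x_2)\simeq3.0$.

*Dispersive modes.* We now use the local Bogoliubov spectrum, which is the appropriate one for $p=1$. Measure $u$ in units of $c_B$, and set $s=1-z^2/R_B^2$ and $e=\hbar\omega_\nu/2m_Bc_B^2$. The dispersion relation reads $s=u^2-e^2/u^2$.

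Inside the BEC, $u\ge\sqrt e$. Modes with $\sqrt e\ge x$ therefore have no gain, and we need only consider $\sqrt e<x\le x_p$, for which Eq. (S2) applies.

Along the ray, $dt=|dk/\partial_z\omega|\propto du/\sqrt{1-s}$. The weight in Eq. (2) is then $s^p\,du/(u^2\sqrt{1-s})$. Let $u_m\geq1$ be the value of $u$ at the center, and put $u=u_my$ and $\zeta=e^2/u_m^4$. Then

$$s=u_m^2y^2\left(1-\frac{\zeta}{y^4}\right),\qquad 1-s=u_m^2(1-y^2)\left(1+\frac{\zeta}{y^2}\right).$$

Up to a positive constant, $\Gamma_\nu$ is therefore given by Eq. (4) at $x'=x/u_m$, with the additional weight

$$f(y)=\frac{\left[\max(0,\,1-\zeta/y^4)\right]^p}{\sqrt{1+\zeta/y^2}}.$$

This weight is nondecreasing. The bracket in Eq. (4) is positive for $y<x'$ and negative for $y>x'$. The weighted integral is thus at most $f(x')J_p(x')$, which is nonpositive because $x'\le x_p$. No dispersive mode is amplified below the threshold (5).

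## Threshold of a spherical condensate

The BEC is small, so $n_F$ and $c$ depend only on $Z$. The set of rays that represents a mode is invariant under rotations about its angular momentum. At a given point of the radial motion, $n_0$, $k$ and $u$ are therefore fixed, and $\cos\vartheta=\sigma\cos\varphi$ with $\varphi$ uniform. The constant $\sigma\in[0,1]$ is the sine of the angle between the angular momentum and the $z$ axis.

Averaging Eq. (2) over $\varphi$ and $\psi$ gives

$$\Gamma_\nu=\frac{\pi g^2}{2m_Bm_F}\left\langle\frac{n_0k}{u}\big[F(u)-F(-u)\big]\right\rangle_{\rm radial},$$

$$F(u)=\frac{2}{\pi^2}\int_0^{\pi/2}\frac{n_F\,d\psi}{c\,\sqrt{\sigma^2v^2-(c+u)^2}}.$$

We take $c$ as the integration variable. Let $c_1^2=c_F^2-\beta v_0^2$, so that $c_1$ is the sound velocity at the turning point. Equation (1) gives

$$\beta v^2=c^2-c_1^2,\qquad |d\psi|=\frac{c\,dc}{\sqrt{(c_F^2-c^2)(c^2-c_1^2)}}.$$

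With $\kappa=\sigma^2/\beta$, we obtain

$$F(u)=\frac2{\pi^2}\int_{c_1}^{c_F}\frac{h(c)\,dc}{\sqrt{(c_F^2-c^2)\,Q_u(c)}},$$

where

$$h(c)=\frac{n_F(c)}{\sqrt{c^2-c_1^2}}\propto\frac{n_F}{|v|},\qquad Q_u(c)=\kappa(c^2-c_1^2)-(c+u)^2.$$

*A common kernel for gain and loss.* Fix $u>0$. If $F(u)=0$ there is no gain, so assume $F(u)>0$. Then $Q_u$ is positive somewhere in $(c_1,c_F)$, which requires $\kappa>1$.

Since $Q_u(\pm c_1)\le0$, the roots of $Q_u$ can be written $c_+$ and $-c_-$, with $c_\pm\ge c_1$. Their sum is $c_+-c_-=2u/(\kappa-1)>0$. Hence

$$c_1\le c_-<c_+<c_F.$$

The identity $Q_{-u}(c)=Q_u(-c)$ gives $Q_{\pm u}=(\kappa-1)(c-c_\pm)(c+c_\mp)$. Now set $c=c_F\tanh\eta$ and $c_\pm=c_F\tanh\eta_\pm$. Then

$$\frac{dc}{\sqrt{c_F^2-c^2}}=\frac{d\eta}{\cosh\eta},\qquad Q_{\pm u}=(\kappa-1)c_F^2\,\frac{\sinh(\eta-\eta_\pm)\sinh(\eta+\eta_\mp)}{\cosh^2\!\eta\,\cosh\eta_+\cosh\eta_-}.$$

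Substituting $\eta=\eta_\pm+\xi$, we find

$$F(\pm u)=C\int_0^\infty\frac{h\big(c_F\tanh(\eta_\pm+\xi)\big)\,d\xi}{\sqrt{\sinh\xi\,\sinh(\xi+\eta_++\eta_-)}}. \tag{S3}$$

The constant $C=(2/\pi^2c_F)\sqrt{\cosh\eta_+\cosh\eta_-/(\kappa-1)}$ and the kernel are the same for both signs. Because $\eta_+>\eta_-$, the difference $F(u)-F(-u)$ has the sign of $h'$ whenever $h$ is monotonic on $(c_-,c_F)$.

For a polytrope $n_F\propto c^{2/\gamma}$, so

$$\frac{h'}{h}=\frac{2\left[(1-\gamma/2)c^2-c_1^2\right]}{\gamma\,c\,(c^2-c_1^2)}. \tag{S4}$$

*Stability below $v_c$.* If $v_0\le c_F$, Eq. (1) and $\beta<1$ give $v^2\le c^2$ at all times, so $F(u)=0$.

If $v_0\le c_F\omega_B/\omega_F$, then $c_1^2\ge(1-\gamma/2)c_F^2$. By Eq. (S4), $h$ decreases on all of $(c_1,c_F)$, and Eq. (S3) gives $F(u)\le F(-u)$ for every $u$ and $\sigma$. In both cases every mode has $\Gamma_\nu\le0$.

*Instability above $v_c$.* Let $v_0$ exceed both bounds. By Eq. (S4), $h$ increases on an interval $(c_*,c_F)$. Choose $\sigma$ so that $\sigma v_0$ is slightly larger than $c_F$.

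Since $Q_0(c_F)=\sigma^2v_0^2-c_F^2$, the positive root of $Q_0$ then lies in $(c_*,c_F)$. By continuity, both $c_\pm$ lie there for all $u$ below some $u_*>0$. For these values, $F(u)>F(-u)$.

It remains to find a ray on which $u<u_*$. Take angular momentum $\hbar k_0R_B$ and energy $\hbar^2k_0^2/m_B$. At the surface the radial wave number is $k_0$, so the ray enters the condensate. Inside it $k\ge k_0$, and hence $u\le\hbar k_0/m_B$. This is below $u_*$ for small $k_0$, so the mode is amplified. Equation (6) follows.

In a finite cloud, $u$ is bounded below by the critical velocity of the surface modes, which is negligible compared with $c_B$ in the Thomas-Fermi limit [16].

The proof also covers a Fermi phase velocity $(c^2+\lambda k^2)^{1/2}$ with constant $\lambda\geq0$, as in the molecular limit. At fixed $k$, this adds the same constant to $c^2$, $c_1^2$ and $c_F^2$. The weight $h\propto n_F/|v|$ remains the same function of position, so its monotonicity is unchanged. The amplified ray has $k\le\sqrt2\,k_0$, and the added term is negligible on it for small $k_0$.

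*Uniform Fermi gas with an arbitrary spectrum.* The Doppler velocity $w=\sigma v_0\cos\varphi\cos\psi$ has the probability density

$$P(w)=\frac2{\pi^2}\int_{|w|}^{\sigma v_0}\frac{dq}{\sqrt{(\sigma^2v_0^2-q^2)(q^2-w^2)}}=\frac2{\pi^2}\int_0^{\pi/2}\frac{d\phi}{\sqrt{\sigma^2v_0^2\cos^2\phi+w^2\sin^2\phi}}$$

for $|w|<\sigma v_0$, and zero otherwise. It is even and nonincreasing in $|w|$. Since $\mathcal A$ is odd in frequency,

$$\int dw\,P(w)\,\mathcal A\big(k,k(u+w)\big)=\int_0^\infty dw\,\mathcal A(k,kw)\big[P(w-u)-P(w+u)\big]\ge0.$$

Equation (S1) then gives $\Gamma_\nu\le0$ for every $v_0$. This argument is analogous to the stability of a plasma with a single-humped velocity distribution [17].

## Relaxation of the amplitude

In the elongated geometry, a pair creation takes the energy $\hbar k(c+u)$ from the oscillation, and a conversion takes $\hbar k(c-u)$. Both are positive. At large occupation $N$, the oscillation energy $N_Bm_Bv_0^2/2$ therefore decreases at a rate proportional to $N$. The coefficient stays finite at $v_c$, where gain and loss cancel in $\dot N$.

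With $\epsilon=v_0-v_c$ and $|\epsilon|\ll c_B$, the equations are

$$\dot N=a\,\epsilon N,\qquad\dot\epsilon=-bN,$$

where $b>0$ and, from Eq. (3),

$$a=\frac{\Delta^2\omega_\nu}{\pi c_B}\sqrt{\frac{c_F}{2(1-\beta)c_B}}\;J_p'(x_p).$$

These are also the equations of a Q-switched laser near threshold [18]. They conserve $D^2=\epsilon^2+2bN/a$. It follows that $\dot\epsilon=-a(D^2-\epsilon^2)/2$, whose solution is Eq. (7).

The occupation peaks at $N_{\max}=aD^2/2b$. For $N(0)\ll N_{\max}$ we have $D\simeq\epsilon(0)$ and

$$t_0\simeq\frac{1}{aD}\ln\frac{4N_{\max}}{N(0)}.$$

At late times $\epsilon\simeq-D+2De^{-aD(t-t_0)}$, which gives Eq. (8). The exponent $\alpha=1$ refers to a fixed dominant mode. If that mode changes with the initial velocity, so does $a$.

The estimate in the main text uses the parameters of Ref. [8]: $\Delta_{3D}=0.15$, $R_{B\perp}=3\ \mu$m, $R_{F\perp}=13\ \mu$m, $v_F\simeq4.6$ cm/s and $\beta=7/30$. We took $\omega_\nu=c_B/R_{F\perp}$.

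## Finite mode frequency and beating

The acceleration during one passage can be kept exactly. Near the center, a Fermi phonon has the phase $k(z+z^3/6R_F^2-c_Ft)$. Seen from the BEC, it has the following time-dependent phase relative to a Bose phonon:

$$k\left[(xc_B\mp u)\,t-\tfrac16(1-\beta)c_F\omega_B^2t^3\right].$$

The time integral of the corresponding exponential is an Airy function. Squaring it amounts to the following replacement in Eq. (4):

$$\frac1{\sqrt{x\mp y}}\ \to\ 2\pi\sqrt\ell\;\mathrm{Ai}^2\big(-\ell\,(x\mp y)\big),\qquad \ell^3=\frac{2\,\omega_\nu^2\,c_B}{(1-\beta)\,\omega_B^2\,c_F\,y^2}.$$

For large positive $q$, the local mean of $\mathrm{Ai}^2(-q)$ is $1/(2\pi\sqrt q)$. For large negative $q$ the function is exponentially small. Equation (4) is therefore recovered when $\omega_\nu\gg\omega_B\sqrt{c_F/c_B}$, which is the condition for the ray limit. At finite frequency, the resonances are rounded over a velocity range $c_B/\ell$.

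Finally, suppose that both clouds oscillate, so that $v_0$ is deeply modulated by a beat. Let $X$ be the maximum value of $x$. Near this maximum, the time spent in an interval $dx$ is proportional to $dx/\sqrt{X-x}$. Using $\int_y^Xdx/\sqrt{(X-x)(x-y)}=\pi$, we find for $|X|<1$

$$\int_{-1}^X\frac{J_p(x)\,dx}{\sqrt{X-x}}=-\pi\int_{|X|}^1\frac{y^{2p-2}\,dy}{\sqrt{1-y^2}}<0.$$

For $x_p<X<1$, phonons are thus amplified at the top of each beat and reabsorbed on its flanks. For $X>1$ the average vanishes at this order, and we have not determined its sign.
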